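\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\lin}{\operatorname{span}}
\newcommand{\cayley}{\operatorname{Cay}}

\title[Unimodular covers of smooth polytopes]{Unimodular covers of dilated smooth polytopes without high-dimensional simplex faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

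\begin{document}

\begin{abstract}
We show that a smooth lattice $d$-polytope without triangular faces has a unimodular cover after dilation by any integer $c\ge C\log^2(2d)$, where $C$ is an absolute constant. For arbitrary lattice polytopes the required factor is linear in $d$. More generally, a smooth $d$-polytope has a unimodular cover if, for every $k$, its $k$-dimensional simplex faces have edges of length at least $Ck\log^2(2d)$. The same holds for Cayley sums of any number of such polytopes with a common normal fan.
\end{abstract}

\maketitle

\section{Introduction}

A lattice simplex in $\R^d$ is \emph{unimodular} if its vertices are an affine basis of $\Z^d$, and a lattice $d$-polytope has a \emph{unimodular cover} if it is a union of such simplices. A polytope $P$ with a unimodular cover has the \emph{integer decomposition property}, or ``is IDP'': for all $n\ge 1$, the lattice points of $nP$ are the sums of $n$ lattice points of $P$. The converse is false~\cite{BG99}.

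A lattice $d$-polytope is \emph{smooth} if at each vertex the primitive edge vectors are a basis of $\Z^d$. The central problem about these polytopes comes from Oda~\cite{Oda}:

\begin{conjecture}
\label{conj:Oda}
Smooth lattice polytopes are IDP.
\end{conjecture}

It is not even known whether there is a smooth polytope without a unimodular cover. In dimension three, Beck et al.~\cite{Beck} proved the conjecture for centrally symmetric polytopes. Codenotti and Santos~\cite{CS} strengthened this by finding unimodular covers of these polytopes, of $3$-dimensional parallelepipeds, and of Cayley sums of two polygons with nested normal fans. The whole three-dimensional case of the conjecture has recently been settled; see Curtis and Liu~\cite{CL}, who shorten an AI-generated proof communicated by Micha{\l}ek. Unimodular triangulations are known for smooth $3$-polytopes with at most $50$ lattice points~\cite{HaaseHuang} and for smooth combinatorial products of simplices~\cite{CLL}.

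In arbitrary dimension one can ask how long the edges have to be for these properties to hold. For the IDP, length $2d(d+1)$ is enough for every lattice polytope, by work of Gubeladze~\cite{Gubeladze} and Haase and Hofmann~\cite{HaaseHof}. For covers, Bruns and Gubeladze~\cite{BG02} showed that $cP$ has a unimodular cover once $c$ exceeds a threshold that depends only on $d$. Oertel and Wengiel~\cite{OW} have now brought this threshold down to $2d$. For the class of all lattice polytopes it cannot be less than $d-1$.

Here we show that for a large class of smooth polytopes the threshold is polylogarithmic. Throughout the paper $\log$ is the natural logarithm, lengths of edges are lattice lengths, and
\[
\kappa_d:=5\cdot 10^4\,\log^2(2d).
\]
We call a smooth polytope \emph{$\kappa$-thick} if, for every $k\ge1$, all edges of all its faces that are $k$-simplices have length at least $\kappa k$. In Section~\ref{sec:cayley} we prove:

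\begin{theorem}
\label{thm:smooth}
Every $\kappa_d$-thick smooth $d$-polytope has a unimodular cover.
\end{theorem}

All edges of $cP$ have length at least $c$, and a simplex of dimension two or more has a triangular face. Hence:

\begin{corollary}
\label{coro:dilation}
Let $P$ be a smooth $d$-polytope whose simplex faces have dimension at most $s$. Then $cP$ has a unimodular cover for every integer $c\ge s\kappa_d$. If no $2$-face of $P$ is a triangle, this holds for every integer $c\ge\kappa_d$.
\qed
\end{corollary}

The last sentence applies to all smooth polytopes whose normal fan is flag, among them those whose fan is the barycentric subdivision of an arbitrary smooth projective fan. No assumption is made on the number of facets or on the size of their normal vectors.

Theorem~\ref{thm:smooth} is the case $r=0$ of a result on Cayley sums. Let $e_0=0$ and let $e_1,\dots,e_r$ be the standard basis of $\R^r$. The \emph{Cayley sum} of $P_0,\dots,P_r\subset\R^d$ is
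\[
\cayley(P_0,\dots,P_r):=\conv\big(P_0\times\{e_0\}\cup\dots\cup P_r\times\{e_r\}\big)\subset\R^{d+r}.
\]

\begin{theorem}
\label{thm:cayley}
If $P_0,\dots,P_r$ are $\kappa_d$-thick smooth $d$-polytopes with the same normal fan, then $\cayley(P_0,\dots,P_r)$ has a unimodular cover.
\end{theorem}

Observe that the bound does not depend on $r$, and that the Cayley sum itself is not dilated: it has width one if $r\ge1$.

As in \cite{Beck,CS,Gubeladze}, we work with parallelepipeds inside the polytope. Near a given point, however, we do not find one lattice parallelepiped, but only a Minkowski average of the parallelepipeds spanned by the edges at several vertices. Section~\ref{sec:parallelepipeds} shows that such an average is almost as useful. For a finite set $B$ of vectors, write
\[
\Pi(B):=\sum_{u\in B}[-u,u].
\]

\begin{theorem}
\label{thm:average}
Let $B_1,\dots,B_N\subset\Z^d$ be bases of the vector space $\R^d$, and let $Z=\sum_j\lambda_j\Pi(B_j)$ with $\lambda_j\ge0$ and $\sum_j\lambda_j=1$. Every $p\in\R^d$ lies in a unimodular simplex contained in
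\[
p+5000\,\log(2d)\log(2dN)\,Z.
\]
\end{theorem}

We have not optimized the constants, and Corollary~\ref{coro:dilation} improves on the bound $2d$ only in very high dimension. Our results do not settle Conjecture~\ref{conj:Oda}, nor the question of Codenotti and Santos whether all lattice parallelepipeds have unimodular covers. Two intermediate problems are:

\begin{question}
Can $\kappa_d$ be replaced by an absolute constant?
\end{question}

\begin{question}
Does a polylogarithmic dilation factor give unimodular covers of all smooth polytopes? Example~\ref{ex:simplex} shows where our method stops.
\end{question}

\section{Averages of parallelepipeds}
\label{sec:parallelepipeds}

We build a unimodular simplex around a point one dimension at a time. The intermediate objects have real vertices, and are unimodular only in a quotient.

\begin{definition}
Let $W\subset\R^D$ be a rational linear subspace, so that $(\Z^D+W)/W$ is a lattice in $\R^D/W$. A \emph{weighted simplex modulo $W$} is a family of $D-\dim W+1$ points $z_a\in\R^D$, whose images in $\R^D/W$ are the vertices of a unimodular simplex, together with weights $\mu_a\ge0$ of sum one. Its \emph{barycenter} is $\sum_a\mu_az_a$.
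\end{definition}

A weighted simplex modulo $\R^D$ is a single point. A weighted simplex modulo $\{0\}$ is a unimodular simplex with a chosen point in it. The next lemma is the basic step from the former towards the latter. Its argument, raising lifts one at a time, is the one in \cite[Lemma~4.1]{OW}.

\begin{lemma}
\label{lemma:lift}
Let $W\subset\R^D$ be a rational subspace, let $S\subset\Z^D$ be linearly independent modulo $W$, and let $(z_a,\mu_a)_a$ be a weighted simplex modulo $W+\lin S$. Then there is a weighted simplex $(z_{a(b)}+y_b,\,\mu'_b)_b$ modulo $W$ with
\[
y_b\in\Pi(S),\qquad \sum_{b:\,a(b)=a}\mu'_b=\mu_a\ \text{ for all $a$},\qquad \sum_b\mu'_by_b=0.
\]
In particular, both have the same barycenter.
\end{lemma}

\begin{proof}
Suppose first that $S=\{u\}$. The group $\{\tau\in\R:\tau u\in\Z^D+W\}$ is discrete and contains $\Z$, so it equals $\delta\Z$ for some $\delta\in(0,1]$. Since $z_a\in\Z^D+W+\R u$, there is a $\tau_a\in(-\delta,0]$ with $z_a+\tau_au\in\Z^D+W$. The number $g=-\sum_a\mu_a\tau_a/\delta$ lies in $[0,1)$. Order the indices, and choose $c$ such that
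\[
\gamma:=g-\sum_{a<c}\mu_a\in[0,\mu_c].
\]
For $a<c$ replace $z_a$ by $z_a+(\tau_a+\delta)u$, and for $a>c$ replace it by $z_a+\tau_au$, in both cases keeping the weight. Replace $z_c$ by the two points $z_c+(\tau_c+\delta)u$ and $z_c+\tau_cu$, with weights $\gamma$ and $\mu_c-\gamma$.

All displacements lie in $[-u,u]$, and their weighted mean is $(\sum_a\mu_a\tau_a+\delta g)u=0$. The new points lie in $\Z^D+W$. Among the edge vectors at $z_c+\tau_cu$, the vector $\delta u$ generates the kernel of the projection from the lattice of $\R^D/W$ onto that of $\R^D/(W+\R u)$, and the others project to a basis of the latter lattice. So the new simplex is unimodular modulo $W$.

In general we apply this to the elements of $S$ in turn. Each step distributes the weight of a point among the points replacing it, so it does not change the weighted mean of the earlier displacements.
\end{proof}

To use Lemma~\ref{lemma:lift} we need large sets $S$ for which $\Pi(S)$ is small. They are provided by the following statement, which does not involve the lattice and is proved in Section~\ref{sec:the_lemma}.

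\begin{lemma}
\label{lemma:select}
Let $B_1,\dots,B_N$ be bases of a real vector space $V$ of dimension $n\ge1$, and let $Z=\sum_j\lambda_j\Pi(B_j)$ with $\lambda_j\ge0$ and $\sum_j\lambda_j=1$. There is a linearly independent set $S\subset\bigcup_jB_j$ with
\[
|S|\ge n/32\qquad\text{and}\qquad\Pi(S)\subset72\log(2nN)\,Z.
\]
\end{lemma}

We apply it in successive quotients of the space. A parallelepiped that is small in a quotient need not be small in the space itself, so the displacements given by Lemma~\ref{lemma:lift} have to be corrected. We correct only the displacements of the current round. This makes the errors of the different rounds add up instead of multiplying.

\begin{proposition}
\label{prop:relative}
Let $W\subset\R^D$ be a rational subspace of dimension $n\ge1$, let $B_1,\dots,B_N\subset\Z^D$ be bases of the vector space $W$, and let $Z=\sum_j\lambda_j\Pi(B_j)$ with $\lambda_j\ge0$ and $\sum_j\lambda_j=1$. Let $(z_a,\mu_a)_a$ be a weighted simplex modulo $W$ with barycenter $p$. Then $p$ lies in a unimodular simplex all of whose vertices belong to
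\[
\bigcup_a\big(z_a+5000\log(2n)\log(2nN)\,Z\big).
\]
\end{proposition}

\begin{proof}
Let $\rho=72\log(2nN)$. We first construct rational subspaces
\[
\{0\}=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_L=W.
\]
Suppose that $W_l\ne W$ is given. In each $B_j$ choose a subset that maps bijectively to a basis of $W/W_l$. The average of the parallelepipeds of these bases, with coefficients $\lambda_j$, is contained in the image of $Z$. By Lemma~\ref{lemma:select} there is a set $S_l\subset\bigcup_jB_j$, linearly independent modulo $W_l$, such that
\begin{equation}
\label{eq:round}
|S_l|\ge\tfrac1{32}\dim(W/W_l)\qquad\text{and}\qquad\Pi(S_l)\subset\rho Z+W_l.
\end{equation}
We set $W_{l+1}=W_l+\lin S_l$. From $1\le\dim(W/W_{L-1})\le(31/32)^{L-1}n$ we get
\[
L\le1+32\log n\le32\log(2n).
\]

We now show, by descending induction on $l$, that there is a weighted simplex modulo $W_l$ with barycenter $p$ and with all its points in $\bigcup_a\big(z_a+2\rho(L-l)Z\big)$. For $l=L$ we take the given one.

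Let $(x_c,\nu_c)_c$ be such a simplex modulo $W_{l+1}$. Lemma~\ref{lemma:lift} gives a weighted simplex $(x_{c(b)}+y_b,\nu'_b)_b$ modulo $W_l$ with $y_b\in\Pi(S_l)$ and
\[
\sum_b\nu'_bx_{c(b)}=p,\qquad\sum_b\nu'_by_b=0.
\]
By \eqref{eq:round} we can choose $y'_b\in\rho Z$ with $y'_b-y_b\in W_l$. The vector
\[
w:=\sum_b\nu'_by'_b=\sum_b\nu'_b(y'_b-y_b)
\]
lies in $\rho Z$ by the first expression, and in $W_l$ by the second. So the points $x_{c(b)}+y'_b-w$ are congruent to the points $x_{c(b)}+y_b$ modulo $W_l$. With the weights $\nu'_b$ they form a weighted simplex modulo $W_l$, with barycenter $p$. As $Z$ is convex and symmetric, $y'_b-w\in2\rho Z$, and the induction is complete.

The case $l=0$ is the proposition, because $2\rho L\le4608\log(2n)\log(2nN)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Use Proposition~\ref{prop:relative} with $W=\R^d$ and with the weighted simplex consisting of the point $p$.
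\end{proof}

\section{Smooth polytopes and Cayley sums}
\label{sec:cayley}

Let $P\subset\R^d$ be a smooth $d$-polytope, with facets indexed by a set $I$. We write
\[
P=\{x\in\R^d: s_i(x)\ge0\text{ for all }i\in I\},
\]
where the affine function $s_i$ is the lattice distance to the $i$-th facet, and we denote its linear part by $f_i$. For a vertex $v$, let $\sigma(v)\subset I$ index the $d$ facets through $v$. For $j\in\sigma(v)$, let $u_{v,j}$ be the primitive vector along the edge at $v$ that leaves facet $j$. By smoothness,
\[
f_i(u_{v,j})=\delta_{ij}\qquad\text{for }i,j\in\sigma(v).
\]
For $\theta\in\R^I$ we move each facet $i$ inwards by $\theta_i$, and follow the vertices:
\[
P(\theta):=\{x:s_i(x)\ge\theta_i\text{ for all }i\in I\},\qquad
v(\theta):=v+\sum_{j\in\sigma(v)}\theta_ju_{v,j}.
\]
Thus $s_i(v(\theta))=\theta_i$ for $i\in\sigma(v)$. Suppose that, in addition,
\begin{equation}
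\label{eq:strict}
s_i(v(\theta))>\theta_i\qquad\text{for every vertex $v$ and every }i\notin\sigma(v).
\end{equation}
Then each $v(\theta)$ is a vertex of $P(\theta)$, with the same normal cone as $v$ has in $P$. These cones cover the dual space, so $P(\theta)$ has no other vertices, and it has the same normal fan as $P$.

The next lemma says that \eqref{eq:strict} can only start to fail through the collapse of a simplex face. This is a polyhedral form of Reid's description of toric extremal rays~\cite{Reid}, and similar arguments appear in \cite{Mustata,CL}. We include a proof.

\begin{lemma}
\label{lemma:move}
If $P$ is $\kappa$-thick, then \eqref{eq:strict} holds for all $\theta\in[0,\kappa/2)^I$.
\end{lemma}

\begin{proof}
For $i\notin\sigma(v)$ consider the affine function
\[
g_{v,i}(\theta):=s_i(v(\theta))-\theta_i=s_i(v)+\sum_{j\in\sigma(v)}\theta_jf_i(u_{v,j})-\theta_i.
\]
All these functions are positive at $0$. Suppose that one of them is non-positive at some $\theta'\in[0,\kappa/2)^I$. Scaling $\theta'$ up slightly, we may assume that it is negative there.

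For a fixed $v$ the linear parts of the $g_{v,i}$ are linearly independent, so any two of these functions vanish simultaneously only in codimension two. After perturbing $\theta'$ inside $[0,\kappa/2)^I$, the segment $[0,\theta']$ avoids all these loci. Let $\theta^*$ be the first point of the segment where \eqref{eq:strict} fails, say $g_{v,i}(\theta^*)=0$. Then $g_{v,i'}(\theta^*)>0$ for all other $i'\notin\sigma(v)$.

Let $J=\{j\in\sigma(v):f_i(u_{v,j})<0\}$ and $k=|J|$. Since $v$ does not minimize $s_i$ on $P$, we have $k\ge1$. For $\theta\in[0,\theta^*)$ the set
\[
\Big\{x=v(\theta)+\sum_{j\in J}\xi_ju_{v,j}\ :\ \xi_j\ge0,\ s_i(x)\ge\theta_i\Big\}
\]
is a $k$-simplex, and it shrinks to the point $v(\theta^*)$ as $\theta\to\theta^*$. For $\theta$ close to $\theta^*$ it therefore satisfies all the inequalities of $P(\theta)$, and it is the face of $P(\theta)$ cut out by the facets in $\sigma(v)\setminus J$.

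As $P(\theta)$ and $P$ have the same normal fan, the corresponding face of $P$ is a $k$-simplex, and its edge from $v$ in the direction $u_{v,j}$, $j\in J$, ends on facet $i$. Smoothness at that endpoint gives $f_i(u_{v,j})=-1$. So this edge has length $s_i(v)$, and $s_i(v)\ge\kappa k$. But then
\[
0=g_{v,i}(\theta^*)\ge s_i(v)-\sum_{j\in J}\theta^*_j-\theta^*_i>\kappa k-(k+1)\frac\kappa2\ge0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cayley} and~\ref{thm:smooth}]
Let $Q=\cayley(P_0,\dots,P_r)$ and $\Delta=\conv(e_0,\dots,e_r)$. We write points of $\R^{d+r}$ as pairs $(x,\nu)$, and denote by $\nu_0,\dots,\nu_r$ the barycentric coordinates of $\nu$ with respect to $\Delta$. Put
\[
h:=\lceil10^4\log^2(2d)\rceil,\qquad\text{so that}\qquad2h<\kappa_d/2.
\]

The common normal fan identifies the facets and the vertices of the $P_l$. We write $v^l$ for the vertex of $P_l$ with label $v$, and $s_i^l$ for the lattice distance to its $i$-th facet. The data $f_i$, $\sigma(v)$ and $u_{v,j}$ do not depend on $l$. Define
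\[
s_i(x,\nu):=\sum_l\nu_ls_i^l(x),\qquad
v(\nu,\theta):=\Big(\sum_l\nu_lv^l+\sum_{j\in\sigma(v)}\theta_ju_{v,j},\ \nu\Big).
\]
Since the $s_i^l$ share their linear part, $s_i$ is an affine function with integer coefficients. The point $v(\nu,\theta)$ depends affinely on $(\nu,\theta)$. Applying Lemma~\ref{lemma:move} to each $P_l$ and averaging, we obtain for all $\nu\in\Delta$ and $\theta\in[0,2h]^I$ that
\begin{equation}
\label{eq:family}
s_i(v(\nu,\theta))\ge\theta_i,\qquad\text{with equality exactly when }i\in\sigma(v).
\end{equation}
As before, this implies that for fixed $\nu$ and $\theta$ the points $v(\nu,\theta)$ are the vertices of the $d$-polytope $\{(x,\nu):s_i(x,\nu)\ge\theta_i\text{ for all }i\}$. The case $\theta=0$ shows that $Q$ is defined by the conditions $\nu\in\Delta$ and $s_i\ge0$. In particular, all the points in \eqref{eq:family} lie in $Q$.

Fix $p=(x,\nu)\in Q$. We must find a unimodular simplex in $Q$ that contains $p$. Let
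\[
A:=\{i\in I:s_i(p)<h\},\qquad\theta_i:=\min\{s_i(p),h\}.
\]
By Carath\'eodory's theorem there is a set $\mathcal V$ of at most $d+1$ vertex labels with
\[
p=\sum_{v\in\mathcal V}\lambda_v\,v(\nu,\theta),\qquad\lambda_v>0,\qquad\sum_{v\in\mathcal V}\lambda_v=1.
\]
For $i\in A$ we have $s_i(p)=\theta_i$. By \eqref{eq:family}, this forces $A\subset\sigma(v)$ for every $v\in\mathcal V$.

We first deal with $\nu$ and with the facets in $A$. Consider the affine map
\[
\pi:\R^{d+r}\to\R^r\times\R^A,\qquad\pi(x',\nu')=\big(\nu',(s_i(x',\nu'))_{i\in A}\big).
\]
Its fibers are the translates of
\[
W:=\{(u,0):f_i(u)=0\text{ for all }i\in A\}.
\]
It maps $\Z^{d+r}$ onto $\Z^r\times\Z^A$, because the $f_i$ with $i\in A$ are part of a basis of the dual lattice. The point $\pi(p)$ lies in $\Delta\times[0,h]^A$. This polytope is a union of products of $\Delta$ with unit segments, and these have unimodular staircase triangulations (see, e.g., \cite{DLRS}). Hence
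\[
\pi(p)=\sum_a\mu_a\big(\nu^a,(\theta^a_i)_{i\in A}\big)
\]
is a convex combination of the vertices of a unimodular simplex in $\Delta\times[0,h]^A$. Set $\theta_i^a=h$ for $i\notin A$, and
\[
z_a:=\sum_{v\in\mathcal V}\lambda_v\,v(\nu^a,\theta^a).
\]
Then $\pi(z_a)=(\nu^a,(\theta_i^a)_{i\in A})$. Moreover $\sum_a\mu_az_a=p$, since $\sum_a\mu_a(\nu^a,\theta^a)=(\nu,\theta)$. Thus $(z_a,\mu_a)_a$ is a weighted simplex modulo $W$, contained in $Q$ and with barycenter $p$. If $W=\{0\}$ we are done.

Otherwise, for each $v\in\mathcal V$ the set $B_v=\{(u_{v,j},0):j\in\sigma(v)\setminus A\}$ is a basis of $W$ consisting of lattice vectors. Let $Z=\sum_{v\in\mathcal V}\lambda_v\Pi(B_v)$. We claim that
\begin{equation}
\label{eq:room}
z_a+hZ\subset Q\qquad\text{for every }a.
\end{equation}
Indeed, a point of $v(\nu^a,\theta^a)+h\Pi(B_v)$ has the form $v(\nu^a,\theta')$, where $\theta'$ is obtained from $\theta^a$ by changing the coordinates in $\sigma(v)\setminus A$ from $h$ to values in $[0,2h]$. So it lies in $Q$. Taking the convex combination with coefficients $\lambda_v$ gives \eqref{eq:room}.

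Finally, we apply Proposition~\ref{prop:relative} with $n=\dim W\le d$ and $N=|\mathcal V|\le d+1$. Since $2d(d+1)\le(2d)^2$, we have
\[
5000\log(2n)\log(2nN)\le10^4\log^2(2d)\le h.
\]
So $p$ lies in a unimodular simplex with vertices in $\bigcup_a(z_a+hZ)$. By \eqref{eq:room}, this simplex is contained in $Q$.
\end{proof}

Thickness was used twice: the facets close to $p$ have a common point, and $Q$ contains an average of parallelepipeds near $p$. Both facts can fail when there are simplex faces of high dimension.

\begin{example}
\label{ex:simplex}
Let $P=\{x\in\R^{d+1}_{\ge0}:x_0+\dots+x_d=c\}$, with $c$ an integer and $1\le c<d$. Its barycenter is at distance less than one from all $d+1$ facets. Moreover, $P$ contains no translate of a Minkowski average of lattice $d$-parallelepipeds. To see this, define for a polytope $K$ in the affine hull of $P$
\[
\varphi(K):=c-\sum_{i=0}^d\min_{x\in K}x_i.
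\]
This function is monotone, invariant under translations within that hyperplane, and linear on Minkowski averages. We have $\varphi(P)=c$. For a lattice $d$-parallelepiped, $\varphi$ is the sum of the absolute values of the negative entries of its $d$ generators, which is at least $d$. Of course this $P$ has a unimodular triangulation, so the example limits only the method.
\end{example}

\section{Proof of Lemma~\ref{lemma:select}}
\label{sec:the_lemma}

We choose $S$ at random. The technique is the one used to approximate zonoids by zonotopes \cite{BLM,Talagrand}: Lewis's change of density~\cite{Lewis}, followed by symmetrization and the contraction principle \cite[Chapter~4]{LT}. See also \cite{CohenPeng}. The difference is that we cannot rescale the chosen segments, and that we need many of them to be linearly independent.

We may assume that all $\lambda_j$ are positive. List the elements of $B_1,\dots,B_N$, with repetitions, as $u_1,\dots,u_m$, where $m=nN$. Put $t_i=\lambda_j$ if $u_i$ comes from $B_j$. Then $Z=\sum_it_i[-u_i,u_i]$, $\sum_it_i=n$, and
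\begin{equation}
\label{eq:rank}
\sum_{i:\,u_i\in U}t_i\le\dim U\qquad\text{for every subspace }U\subset V.
\end{equation}
Let $\|\cdot\|_Z$ be the norm with unit ball $Z$. The dual unit ball is
\[
Z^\circ=\Big\{f\in V^*:\sum_it_i|f(u_i)|\le1\Big\}.
\]

\begin{claim}
\label{claim:lewis}
There is an inner product on $V$, with norm $|\cdot|$, such that the unit vectors $\hat u_i=u_i/|u_i|$ satisfy
\[
y=\sum_it_i\langle y,\hat u_i\rangle\,u_i\qquad\text{for all }y\in V.
\]
\end{claim}

\begin{proof}
Start with any inner product. As the $u_i$ span $V$, the function $M\mapsto\sum_it_i|Mu_i|$ is a norm on the endomorphisms of $V$, so it attains a minimum on $SL(V)$. After changing the inner product we may assume that the minimum is at the identity. Differentiating there gives $\sum_it_i\langle Hu_i,\hat u_i\rangle=0$ for every $H$ of trace zero. So the positive definite operator $y\mapsto\sum_it_i\langle y,\hat u_i\rangle u_i$ is a multiple of the identity. Multiplying the norm by a positive number multiplies this operator by the same number, so we can make it the identity.
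\end{proof}

We fix this inner product. Taking the trace in Claim~\ref{claim:lewis}, pairing the identity with $y$, and reading it as a representation of $y$ in terms of the generators of $Z$, we get respectively
\begin{equation}
\label{eq:lewis}
\sum_it_i|u_i|=n,\qquad
\sum_it_i|u_i|\langle y,\hat u_i\rangle^2=|y|^2,\qquad
\|y\|_Z\le\max_i|\langle y,\hat u_i\rangle|.
\end{equation}

Define a random vector $X$ as follows. Choose an index $i$ with probability $t_i/n$, and let $X=u_i$ if $|u_i|\le2$, and $X=0$ otherwise. Let $k=\lceil n/4\rceil\le n$, and let $X_1,\dots,X_k$ be independent copies of $X$.

\begin{claim}
\label{claim:rank}
With probability at least $1/7$, the span of $X_1,\dots,X_k$ has dimension at least $k/8$.
\end{claim}

\begin{proof}
By the first identity in \eqref{eq:lewis} and Markov's inequality, $X=0$ with probability at most $1/2$. By \eqref{eq:rank}, the chosen $u_i$ lies in a given subspace of dimension at most $k-1$ with probability at most $(k-1)/n<1/4$. So, whatever the values of $X_1,\dots,X_{q-1}$, the vector $X_q$ lies outside their span with probability at least $1/4$. The expected dimension of the span of all $k$ vectors is thus at least $k/4$. If $\alpha$ is the probability in the statement, then $k/4\le\alpha k+(1-\alpha)k/8$, that is, $\alpha\ge1/7$.
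\end{proof}

Comparing support functions, the least $R$ with $\sum_q[-X_q,X_q]\subset RZ$ is
\[
R=\max_{f\in Z^\circ}\sum_{q=1}^k|f(X_q)|.
\]
Let $\varepsilon_1,\dots,\varepsilon_k$ be uniform random signs, independent of each other and of the $X_q$, and put $Y=\sum_q\varepsilon_qX_q$.

\begin{claim}
\label{claim:symmetrize}
$\E R\le1+2\,\E\|Y\|_Z$.
\end{claim}

\begin{proof}
All maxima in this proof are over $Z^\circ$. For $f\in Z^\circ$ we have $\E|f(X)|\le1/n$, so $\sum_q\E|f(X_q)|\le1$. Let $X'_1,\dots,X'_k$ be further independent copies of $X$. By Jensen's inequality, and since exchanging $X_q$ with $X'_q$ preserves the joint distribution,
\begin{align*}
\E R-1&\le\E\max_f\sum_q\big(|f(X_q)|-|f(X'_q)|\big)\\
&=\E\max_f\sum_q\varepsilon_q\big(|f(X_q)|-|f(X'_q)|\big)
\le2\,\E\max_f\sum_q\varepsilon_q|f(X_q)|.
\end{align*}

It remains to remove the absolute values. For any continuous function $G$ on $Z^\circ$ and any $x\in V$,
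\begin{align*}
\max_{f,f'}\big(G(f)+G(f')+|f(x)|-|f'(x)|\big)
&\le\max_{f,f'}\big(G(f)+G(f')+|f(x)-f'(x)|\big)\\
&=\max_{f,f'}\big(G(f)+G(f')+f(x)-f'(x)\big),
\end{align*}
where the equality follows by exchanging $f$ and $f'$ if necessary. For a uniform sign $\varepsilon$ this says that
\[
\E\max_f\big(G(f)+\varepsilon|f(x)|\big)\le\E\max_f\big(G(f)+\varepsilon f(x)\big).
\]
We apply it to $\varepsilon_1,\dots,\varepsilon_k$ in turn, each time conditioning on the $X_q$ and on the other signs. The result is
\[
\E\max_f\sum_q\varepsilon_q|f(X_q)|\le\E\max_ff(Y)=\E\|Y\|_Z.
\qedhere
\]
\end{proof}

\begin{claim}
\label{claim:tail}
$\E\|Y\|_Z\le2\log(2m)+1$.
\end{claim}

\begin{proof}
Let $y$ be a unit vector. Then $|\langle X,y\rangle|\le2$ and, by the second identity in \eqref{eq:lewis},
\[
\E\langle X,y\rangle^2=\frac1n\sum_{i:\,|u_i|\le2}t_i|u_i|^2\langle\hat u_i,y\rangle^2\le\frac2n.
\]
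Using $\cosh\xi\le1+\xi^2$ for $|\xi|\le1$, we get
\[
\E\,e^{\langle Y,y\rangle/2}=\Big(\E\cosh\frac{\langle X,y\rangle}2\Big)^k\le\Big(1+\frac1{2n}\Big)^k\le e^{1/2}.
\]
We add up this inequality over the $2m$ vectors $y=\pm\hat u_i$. By the last part of \eqref{eq:lewis} and Jensen's inequality,
\[
\exp\big(\tfrac12\E\|Y\|_Z\big)\le\E\exp\big(\tfrac12\|Y\|_Z\big)\le2m\,e^{1/2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:select}]
Claims~\ref{claim:symmetrize} and~\ref{claim:tail} give $\E R\le4\log(2m)+3\le9\log(2m)$. By Markov's inequality, $R>72\log(2m)$ with probability at most $1/8$. Since $1/8<1/7$, Claim~\ref{claim:rank} shows that for some outcome we have $R\le72\log(2m)$, while the $X_q$ span a space of dimension at least $k/8\ge n/32$. Let $S$ be a basis of this space chosen among the $X_q$. Then $S\subset\bigcup_jB_j$, and
\[
\Pi(S)\subset\sum_q[-X_q,X_q]\subset72\log(2nN)\,Z.
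\qedhere
\]
\end{proof}

\end{document}
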